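\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\def\CO{{\mathcal{O}}} \def\CF{{\mathcal{F}}}
\def\CT{{\mathcal{T}}} \def\CR{{\mathcal{R}}}
\def\OG{{\mathcal{O}G}} \def\OH{{\mathcal{O}H}}
\def\OP{{\mathcal{O}P}} \def\OD{{\mathcal{O}D}}
\def\Aut{\mathrm{Aut}} \def\Br{\mathrm{Br}} \def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}} \def\Ind{\mathrm{Ind}} \def\op{\mathrm{op}}
\def\Per{\mathrm{Per}} \def\Sing{\mathrm{Sing}} \def\thick{\mathrm{thick}}
\def\ten{\otimes} \def\Fp{\mathbb{F}_p}

\title{On stable equivalences with arbitrary source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
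We show that every stable equivalence of Morita type between block algebras
over the Witt vectors, whatever its source, matches the Brauer elements of
order $p$ and induces equivalences between the $2$-periodic derived categories
of the corresponding blocks of centralisers. Such local equivalences can be
used to turn a derived equivalence into a splendid one. In this way we prove
Rouquier's conjecture, in its full form asserting a basic Rickard equivalence,
for blocks with a cyclic hyperfocal subgroup of index $p$ in a defect group.
For odd $p$ this settles the conjecture for all blocks whose defect groups are
nonabelian with a cyclic subgroup of index $p$.
\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime, $k$ is an algebraic closure of $\Fp$, and
$\CO=W(k)$, with field of fractions $K$. A bimodule $M$ over two block algebras
{\it induces a stable equivalence of Morita type} if it is finitely generated
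projective on either side and its tensor products with $M^*$ are the regular
bimodules, up to projective summands. Every Morita equivalence and every
derived equivalence gives rise to such a bimodule. If $M$ has an
endopermutation source, then it induces Morita equivalences between blocks of
centralisers, by Puig \cite[7.7.4]{Pu99}; the converse is due to Linckelmann
\cite{Li15}. For splendid complexes, Rickard \cite{Ri96} obtains local derived
equivalences. These results depend on the Brauer construction, and so on a
hypothesis about the bimodule. Our first theorem needs no such hypothesis. A
{\it $b$-Brauer element of order $p$} is a pair $(u,e)$, where $u$ has order
$p$ and $e$ is a block of $kC_G(u)$ with $\Br_{\langle u\rangle}(b)e\neq0$.

\begin{Theorem} \label{local}
Let $b$, $c$ be blocks of finite group algebras $\OG$, $\OH$. Any stable
equivalence of Morita type between $\OG b$ and $\OH c$ determines a bijection
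$(u,e)\mapsto(v,f)$ between the conjugacy classes of $b$-Brauer elements and of
$c$-Brauer elements of order $p$, with the following properties.

\smallskip\noindent (i)
The perfect $2$-periodic derived categories of $kC_G(u)e$ and $kC_H(v)f$ are
equivalent. More precisely, the category of perfect complexes over $kC_H(v)f$
has a generator $T$ such that $\Hom(T,T[n])=0$ for odd $n$ and
$$(kC_G(u)e)^\op\ \cong\ \bigoplus_{n\in\mathbb{Z}}\Hom(T,T[2n])$$
as $k$-algebras. The centre of the left side is mapped into the sum of the
terms with $n\geq0$.

\smallskip\noindent (ii)
If $kC_G(u)e$ is Morita equivalent to $\Lambda_0\ten_k\Lambda_1$, where
$\Lambda_0$ is a Brauer tree algebra or $k$, and $\Lambda_1$ is commutative,
then $T$ can be chosen to be a tilting complex. In that case $kC_G(u)e$ and
$kC_H(v)f$ are derived equivalent.
\end{Theorem}

Local Morita equivalences cannot be expected here, since Rouquier \cite{Ro01}
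constructs stable equivalences by gluing local derived equivalences. The proof
replaces the Brauer construction by the Tate construction.

Theorem \ref{local} reads off local equivalences from an arbitrary derived
equivalence, and these can then be glued to a splendid complex. We apply this
to Rouquier's conjecture \cite[A.2]{Ro01}. It predicts that a block with an
abelian hyperfocal subgroup $D$ is basic Rickard equivalent, in the sense of
\cite[19.1]{Pu99}, to its Brauer correspondent in $N_G(D)$.

\begin{Theorem} \label{splendid}
Let $b$ be a block of $\OG$ with defect group $P$. Suppose that its hyperfocal
subgroup $D$ is nontrivial and cyclic, of index $p$ in $P$, and let $D_1$ be the
subgroup of order $p$ of $D$. Then $b$ is splendidly Rickard equivalent to its
Brauer correspondent in $N_G(D_1)$. It is basic Rickard equivalent to its Brauer
correspondents in $N_G(D)$ and in $N_G(P)$.
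\end{Theorem}

If $p$ is odd and $P$ is nonabelian with a cyclic subgroup of index $p$, then
$N_G(P)$ controls fusion \cite{St}, and $b$ is either nilpotent or satisfies the
hypothesis of Theorem \ref{splendid}. Nilpotent blocks are covered by
\cite{Pu88}. So Rouquier's conjecture holds for all blocks with these defect
groups, which were studied by Holloway, Koshitani and Kunugi \cite{HKK}. For
cyclic hyperfocal subgroups, Watanabe \cite{Wa} determined the numbers of
characters, and Horimoto and Watanabe \cite{HW} constructed perfect isometries
for principal blocks. The closest earlier work is by Hu, Zhang and Zhou
\cite{HZZ}. They show that the hyperfocal subalgebra is Rickard equivalent to
its local counterpart, and they survey the known isotypies and the case of
abelian defect groups.

\begin{Remark}
We do not know whether the complex $T$ in Theorem \ref{local} can always be
chosen to be tilting, and we obtain nothing for subgroups of order greater
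than $p$. This is why $D$ has index $p$ in Theorem \ref{splendid}. The proof of
Theorem \ref{local} uses that $\CO$ is unramified; Theorem \ref{splendid} extends
to larger coefficient rings by base change. The classification of finite simple
groups is not used.
\end{Remark}

\section{Background material on splendid complexes and hyperfocal subgroups}

We refer to \cite{LiBook} for standard block theory. Let $A$ be a
self-injective $k$-algebra, or an $\CO$-order with self-injective reduction.
We write $\Sing(A)$ for the quotient of $D^b(A)$ by the perfect complexes. This
is the stable category of $A$-modules, or of $A$-lattices, respectively. We
write $\thick(X)$ for the thick subcategory generated by $X$.

Let $b$, $c$ be blocks of $kG$, $kH$ with a common defect group $P$ and with
source idempotents $i$, $j$ defining the same fusion system on $P$. For $Q\leq P$
let $e_Q$, $f_Q$ be the associated blocks of $kC_G(Q)$, $kC_H(Q)$. A bounded
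complex is {\it splendid} if its terms are sums of summands of bimodules
$kGi\ten_{kQ}jkH$ with $Q\leq P$.

\begin{Theorem}[{Rouquier; see \cite[Appendix]{Li09}}] \label{rouquier}
Let $Y$ be splendid, and suppose that $e_QY(\Delta Q)f_Q$ induces a derived
equivalence for every nontrivial fully centralised subgroup $Q$ of $P$. Then
$Y\ten_{kH}Y^*$ and $Y^*\ten_{kG}Y$ are homotopy equivalent to the direct sums of
$kGb$ and $kHc$, respectively, with bounded complexes of projective bimodules.
\end{Theorem}

We use the following theorem of Linckelmann \cite[Theorem 2.1]{Li96}. Suppose
that a bimodule without projective summands induces a stable equivalence of
Morita type between indecomposable nonsimple self-injective $k$-algebras and
sends simple modules to simple modules. Then it induces a Morita equivalence.

\begin{Lemma} \label{star}
Let $p$ be odd, $D'$ a nontrivial cyclic $p$-group and $E'$ a $p'$-subgroup of
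$\Aut(D')$. Let $\CO'$ be $\CO$ or the group algebra over $k$ of a group of
order $p$. Let $A$, $A'$ be $\CO'$-free algebras whose reductions to $k$ are
Morita equivalent to $k(D'\rtimes E')$. Let $L$ be a bounded complex of
$A\ten_{\CO'}A'^{\op}$-modules, perfect on either side, whose reduction induces
a stable equivalence of Morita type. Then, for all integers $s$ of a suitable
parity, $L[s]$ is isomorphic in $\Sing(A\ten_{\CO'}A'^{\op})$ to a bimodule
inducing a Morita equivalence.
\end{Lemma}

\begin{proof}
The stable Auslander--Reiten quiver of $k(D'\rtimes E')$ has two boundary
orbits under $\Omega^2$: the simple modules, and their Heller translates. So for
$s$ of one parity the reduction of $L[s]$ preserves simple modules. Represent
$L[s]$ by a bimodule which is projective on either side and has no projective
summand. Its reduction has no projective summand either, since such summands
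lift. Linckelmann's theorem and Nakayama's lemma give the result.
\end{proof}

\begin{Notation} \label{setting}
Let $b$, $P$, $D$, $D_1$ be as in Theorem \ref{splendid}, and let $\CF$ be the
fusion system of $b$ on $P$. For $Q\leq P$, a $p'$-element $\varphi$ of
$\Aut_\CF(Q)$ satisfies $[Q,\varphi]\leq Q\cap D$, so is detected on $Q\cap D_1$.
Thus $\Aut_\CF(Q)$ has a normal Sylow $p$-subgroup, and $\CF$ has no essential
subgroups (cf.\ \cite{Wa}). It follows that $p$ is odd and that $\CF$ is the
fusion system of $P\rtimes E$, where $E$ is cyclic, $1<|E|<p$, and $E$ acts
freely on $D\setminus\{1\}$. Moreover $P=D\rtimes R$, where
$R=C_P(E)=\langle\sigma\rangle$ has order $p$. All subgroups of $P$ are fully
centralised.

The block $e_{D_1}$ is nilpotent. Let $H=N_G(D_1,e_{D_1})$, and let $c$ be the
lift of $e_{D_1}$ to $\CO C_G(D_1)$. Then $c$ is a block of $\OH$ with fusion
system $\CF$, and it has the same source algebras as the Brauer correspondent of
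$b$ in $N_G(D_1)$. By \cite{KP}, for a source idempotent $j$ of $c$ we have
\begin{equation} \label{KP}
j\OH j\ \cong\ \End_\CO(V)\ten_\CO\CO(P\rtimes E),
\end{equation}
where $V$ is an $\CF$-stable indecomposable endopermutation $\OP$-module with
vertex $P$ on which $D_1$ acts trivially. The Brauer correspondents of $b$ in
$N_G(D)$ and $N_G(P)$ have source algebras of the same form, so they are basic
Morita equivalent to $c$.

Choose a primitive idempotent $m\in(c\OG bc)^H$ with $\Br_{D_1}(m)=e_{D_1}$. Then
$i=jm$ is a source idempotent of $b$ defining $\CF$, and the bimodule $\OG m$ is a
summand of $\OG i\ten_{\OP}j\OH$; cf.\ \cite{ALR}. We use the same letters for
the images of these idempotents over $k$.
\end{Notation}

\section{On periodic complexes}

Let $\Lambda$ be a finite-dimensional symmetric $k$-algebra. We write
$\Per(\Lambda)$ for the category of perfect dg modules over $\Lambda[t,t^{-1}]$,
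where $t$ has degree $2$. We regard it as a stable $\infty$-category. Its
homotopy category is the thick subcategory generated by $\Lambda$ in the homotopy
category of $2$-periodic complexes of finitely generated projective modules. For
a bounded complex $T$ of such modules set $T^\natural=T\ten_kk[t,t^{-1}]$, so that
$$\Hom(T^\natural,T^\natural[r])=\bigoplus_{n\in\mathbb{Z}}\Hom(T,T[r+2n]).$$
The next proof uses the familiar principle that rigid objects are equivariant
under a torus; compare \cite{Ro11}.

\begin{Proposition} \label{gradable}
Let $X$ be an object of $\Per(\Lambda)$ with $\Hom(X,X[1])=0$. Then
$X\cong T^\natural$ for some $T$. If $X$ generates $\Per(\Lambda)$, then $T$
generates the perfect complexes over $\Lambda$.
\end{Proposition}

\begin{proof}
Write $X$ as a pair of maps $d_0:X^0\to X^1$ and $d_1:X^1\to X^0$. The group
$\Aut(X^0)\times\Aut(X^1)$ acts on the scheme of all such pairs with zero
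composites. At $(d_0,d_1)$, the cokernel of the differential of the orbit map is
$\Hom(X,X[1])=0$, so the orbit is open. The set of $a\in k^\times$ for which
$(ad_0,d_1)$ lies in this orbit is therefore an open subgroup, hence equal to
$k^\times$. Thus the algebraic group of triples $(g_0,g_1,a)$ satisfying
$g_1d_0=ad_0g_0$ and $g_0d_1=d_1g_1$ maps onto $k^\times$. So it has a cocharacter
whose last component is $a\mapsto a^N$ for some $N>0$. Its weight spaces are
projective modules, and $d_0(X^0_w)\subseteq X^1_{w+N}$ and
$d_1(X^1_w)\subseteq X^0_w$. Each residue class of $w$ modulo $N$ gives a
bounded complex
$$\cdots\to X^0_w\to X^1_{w+N}\to X^0_{w+N}\to X^1_{w+2N}\to\cdots,$$
and we take for $T$ the sum of these. If $U\in D(\Lambda)$ is orthogonal to all
shifts of $T$, then $U\ten_kk[t,t^{-1}]$ is orthogonal to all shifts of $X$. If
$X$ is a generator, this forces $U=0$, which proves the last statement.
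\end{proof}

\begin{Proposition} \label{centre}
Let $\nu$ be an endomorphism of the identity functor of the $\infty$-category
$\Per(\Lambda)$, acting on $\Lambda^\natural$ as $\nu_0\in Z(\Lambda)$. Then the
action of $\nu$ on $T^\natural$ lies in $\nu_0+\bigoplus_{n>0}\Hom(T,T[2n])$.
\end{Proposition}

\begin{proof}
Filter $T^\natural$ by the brutal truncations of $T$. By naturality, $\nu$ is an
endomorphism of this filtered object. The subquotients are projective dg
modules, so $\nu$ is represented by a chain map preserving the filtration. Such a
map has components $T^r\to T^{r+2n}$ with $n\geq0$ only. The components with
$n=0$ give the action on the subquotients, which is multiplication by $\nu_0$.
\end{proof}

\begin{Proposition} \label{tilting}
Suppose that $\Hom(T^\natural,T^\natural[1])=0$, and that the centre of the graded
algebra $S=\End(T^\natural)$ lies in nonnegative degrees. Suppose that $S$ is
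Morita equivalent to $\Lambda_0\ten_k\Lambda_1$ as in Theorem \ref{local}~(ii).
Then $T^\natural\cong T'^\natural$ for a complex $T'$ with $\Hom(T',T'[n])=0$ for
all $n\neq0$.
\end{Proposition}

\begin{proof}
A finite-dimensional $\mathbb{Z}$-graded algebra is local if its part of degree
zero is. So the indecomposable summands $T_\alpha$ of $T$ give primitive
idempotents $\epsilon_\alpha$ of $S$. We may assume them pairwise nonconjugate,
and then they are indexed by the edges of the tree. As $\Lambda$ is symmetric,
the part of degree $d$ of $\epsilon_\alpha S\epsilon_\beta$ is dual to the part of
degree $-d$ of $\epsilon_\beta S\epsilon_\alpha$. The structure of $S$ shows that
$Z(S)$ maps onto $\epsilon_\alpha S\epsilon_\alpha$. This ring therefore lies in
nonnegative degrees, and by duality in degree zero.

If the edges $\alpha$, $\beta$ meet, then $\epsilon_\alpha S\epsilon_\beta$ is a
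cyclic module over the local ring $\epsilon_\alpha S\epsilon_\alpha$. It is thus
concentrated in a single even degree $d_{\alpha\beta}=-d_{\beta\alpha}$. If the
edges do not meet, it is zero. For three edges at one vertex, taken in their
cyclic order, the product of the two relevant spaces is nonzero, so
$d_{\alpha\beta}+d_{\beta\gamma}=d_{\alpha\gamma}$. Since the graph is a tree,
there are even integers $n_\alpha$ with $d_{\alpha\beta}=n_\alpha-n_\beta$.
Shifting the $T_\alpha$ accordingly gives $T'$.
\end{proof}

\section{Lattices with a commuting automorphism of order $p$}

Fix a group $Z=\langle z\rangle$ of order $p$. For a finite group $G$, let
$\CT(G)$ be the full subcategory of $\Sing(\CO(Z\times G))$ consisting of the
objects whose restrictions to $Z$ and to $G$ are perfect. For a block $b$, let
$\CT(b)$ be the summand of $\CT(G)$ on which $b$ acts as the identity. For $X$,
$X'$ in $\CT(G)$ we have
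$$\Hom(X,X'[n])=\hat H^n(Z,\mathrm{RHom}_{\OG}(X,X')).$$

Let $u\in G$ have order $p$. Denote by $Y_u$ the left module $\OG$, with $z$
acting as right multiplication by $u$. It is induced from the trivial module of
$\langle(z,u^{-1})\rangle$ and belongs to $\CT(G)$. The displayed formula shows
that $Y_u$ and $Y_{u'}$ are orthogonal unless $u$ and $u'$ are conjugate. It also
shows that the graded endomorphism ring of $Y_u$ is $kC_G(u)^\op[t,t^{-1}]$. For
a block $e$ of $kC_G(u)$ with lift $\hat e$, set $Y_{u,e}=Y_u\hat e$ and
$\CT_{u,e}=\thick(Y_{u,e})$. Then $\CT_{u,e}\subseteq\CT(b)$ precisely when
$(u,e)$ is a $b$-Brauer element. More generally, a perfect complex $U$ over
$\CO C_G(u)$ gives the object $\OG\ten_{\CO C_G(u)}U$ of $\CT(G)$, with $z$ acting
as $u$ on $U$.

\begin{Proposition} \label{model}
There is an equivalence of stable $\infty$-categories
$\CT_{u,e}\simeq\Per(kC_G(u)e)$ which sends $Y_{u,e}$ to $(kC_G(u)e)^\natural$ and
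induces the above identification of endomorphism rings. Every element of
$Z(kC_G(u)e)$ is induced by an endomorphism of the identity functor. If $T$ is a
tilting complex over $kC_G(u)e$, and $\hat T$ is its lift to $\CO$, then
$\OG\ten_{\CO C_G(u)}\hat T$ is sent to $T^\natural$.
\end{Proposition}

\begin{proof}
The category $\Sing(\CO Z)$ is generated by $\CO$, whose endomorphism ring
spectrum is the Tate construction $\CO^{tZ}$. Consider the functor
$(U,N)\mapsto\OG\ten_{\CO C_G(u)}(U\ten_\CO N)$, where $U$ is perfect over
$\CO C_G(u)$, $N\in D^b(\CO Z)$, and $z$ acts as $u\ten z$. It induces an exact
functor to $\CT(G)$ from the perfect modules over the group ring
$$\CR=\CO^{tZ}[C_G(u)]=\CO^{tZ}\ten_\CO\CO C_G(u),$$
and this functor sends $\CR$ to $Y_u$. It is fully faithful, because $u$ acts
freely by conjugation on $G\setminus C_G(u)$. So its image is $\thick(Y_u)$. The
ring $Z(\CO C_G(u))$ acts on the identity functor and maps onto $Z(kC_G(u))$.

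By \cite[Corollary IV.4.13]{NS}, the connective cover of $\mathbb{Z}^{tZ}$ is
$\mathrm{THH}(\Fp)$ as an $E_\infty$-ring. Hence $\CO^{tZ}$ is an
$E_\infty$-algebra over $\Fp$. Since $k$ is a union of finite \'etale
$\Fp$-algebras, this extends to a $k$-algebra structure inducing the identity on
$\pi_0(\CO^{tZ})=k$; see \cite[\S7.5]{Lu}. The homotopy ring of $\CO^{tZ}$ is
$k[t,t^{-1}]$, and $k[t]$ is a free associative $k$-algebra. Therefore
$\CO^{tZ}\simeq k[t,t^{-1}]$ and $\CR\simeq kC_G(u)[t,t^{-1}]$ as $E_1$-rings.
This gives the equivalence. (It is not $\CO$-linear at the level of complexes,
which is why the last assertion needs proof.)

The ring maps from $\CO C_G(u)$ and from $kC_G(u)$ to $\CR$ factor through the
connective cover $\CR_+$. Its homotopy groups are $kC_G(u)$ in even nonnegative
degrees and zero otherwise. The perfect $\CR_+$-modules induced from $\hat T$ and
from $T$ both reduce to $T$ over $\pi_0(\CR_+)$. The obstructions to lifting the
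identity of $T$ to a map between them, along the Postnikov tower of $\CR_+$, lie
in the groups $\Hom(T,T[2n+1])=0$, where $n\geq1$. Any lift is an equivalence,
since its cone is perfect and has zero reduction. Extending scalars to $\CR$
completes the proof.
\end{proof}

For $X\in\CT(G)$, let $\tau_X(g)$ be the Lefschetz trace of $(z,g)$ on
$K\ten_\CO X$. This class function on $G$ vanishes for perfect complexes, so it is
well defined.

\begin{Proposition} \label{decomposition}
There is an orthogonal decomposition
$\CT(G)=\CT'(G)\oplus\bigoplus\CT_{u,e}$, where $(u,e)$ runs over the conjugacy
classes of Brauer elements of order $p$. No $\CT_{u,e}$ has a proper orthogonal
decomposition. We have $\tau_X=0$ for all $X\in\CT'(G)$, whereas
$\tau_{Y_{u,e}}\neq0$.
\end{Proposition}

\begin{proof}
Represent $X\in\CT(G)$ by a lattice, and set $\bar X=k\ten_\CO X$. A power of $p$
annihilates $X$ in the stable category. So $X$ is a summand of some $X/p^nX$, and
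it lies in the thick subcategory of $\Sing(\CO(Z\times G))$ generated by $\bar X$.

The variety of $\bar X$ in $V_Z\times V_G$ meets the hypersurface
$\{0\}\times V_G$ only in zero. It is therefore a finite union of lines. By
\cite{Ca}, $\bar X$ is stably a direct sum of modules $X_\ell$ whose varieties are
distinct lines $\ell$. Modules belonging to different lines are orthogonal over
$k$. They remain orthogonal over $\CO$, by adjunction, since both homology
modules of $k\ten^L_\CO X_\ell$ are $X_\ell$. Hence $\CT(G)$ is the orthogonal sum
of the categories $\CT_\ell$ of objects with variety contained in $\ell$.

Let $\ell$ be the variety of a subgroup $\Delta=\langle(z,u^{-1})\rangle$, with
$u$ of order $p$. By \cite[Theorem 3.4]{BCRi}, the $k(Z\times G)$-modules with
variety in $\ell$ form the thick tensor ideal generated by
$\bar Y_u=\Ind_\Delta^{Z\times G}(k)$. This ideal is $\thick(\bar Y_u)$, because
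$k$ is the only simple $k\Delta$-module. So $\CT_\ell=\thick(Y_u)$, which is the
orthogonal sum of the $\CT_{u,e}$. Each $\CT_{u,e}$ is generated by an object
whose endomorphism algebra is indecomposable, so it does not decompose further.

Let $\CT'(G)$ be the sum of the remaining $\CT_\ell$. An object $X$ of $\CT'(G)$
is perfect over every subgroup of order $p$ of $Z\times G$, hence over every
cyclic subgroup. Thus $\tau_X=0$. Finally,
$\tau_{Y_{u,e}}=\sum_\chi\chi(u\hat e)\chi$, the sum running over the irreducible
characters of $G$. This is nonzero, since the generalised decomposition numbers
belonging to $(u,e)$ do not all vanish.
\end{proof}

\section{Proof of Theorem \ref{local} and of Theorem \ref{splendid}}

\begin{proof}[Proof of Theorem \ref{local}]
Let $M$ be an $\OH c$-$\OG b$-bimodule inducing a stable equivalence of Morita
type. Then $F=M\ten_{\OG}-$ maps $\CT(b)$ to $\CT(c)$. A projective bimodule sends
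a complex which is perfect over $Z$ to a perfect complex. Hence $F$ is an
equivalence, with inverse given by $M^*$.

The function $\tau_{F(X)}$ depends linearly on $\tau_X$, and similarly for the
inverse of $F$. By Proposition \ref{decomposition}, the indecomposable orthogonal
summand $F(\CT_{u,e})$ of $\CT(c)$ is therefore not contained in $\CT'(H)$. So it
equals some $\CT_{v,f}$. By symmetry, $(u,e)\mapsto(v,f)$ is a bijection on
conjugacy classes. Proposition \ref{model} gives the equivalence of periodic
categories.

The object $F(Y_{u,e})$ generates $\CT_{v,f}$ and has no endomorphisms of odd
degree. By Proposition \ref{gradable} it corresponds to $T^\natural$ for some
generator $T$. This yields the ring isomorphism in (i). By Propositions
\ref{model} and \ref{centre}, the centre is mapped into nonnegative degrees. The
Teichm\"uller lift of $a\in k^\times$ acts on $T^\natural$ as $a$ plus an element
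of positive degree, again by Proposition \ref{centre}. It has order prime to $p$,
so it acts as $a$. Thus the isomorphism is $k$-linear. Statement (ii) follows
from Proposition \ref{tilting}.
\end{proof}

\begin{Remark} \label{supplement}
Suppose that $T$ is tilting. Applying Proposition \ref{centre} to the action of
$z$ shows that the isomorphism in (i) sends $u$ to multiplication by $v$. By
Proposition \ref{model} we also have $F(Y_{u,e})\cong\OH\ten_{\CO C_H(v)}\hat T$.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{splendid}]
We use Notation \ref{setting}. It suffices to find a splendid Rickard complex
for $kGb$ and $kHc$, since such a complex lifts to $\CO$ by
\cite[Theorem 5.2]{Ri96}. By \eqref{KP} and Proposition \ref{derived} in the
Appendix, there is a two-sided tilting complex $X$ of $\OG b$-$\OH c$-bimodules.
We write $\bar X$ for its reduction to $k$.

A nontrivial subgroup $Q$ of $P$ not containing $D_1$ has order $p$. For such $Q$
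we have $\Aut_\CF(Q)=1$ and $C_P(Q)=C_D(Q)\times Q$. Let $\mathcal{Q}$ be a set of
representatives of the $\CF$-classes of these subgroups, with $R\in\mathcal{Q}$.
For $Q\in\mathcal{Q}$ set $\Lambda_Q=kC_G(Q)e_Q$ and $\Lambda'_Q=kC_H(Q)f_Q$. If
$Q\neq R$, these blocks are nilpotent, and both are Morita equivalent over $kQ$
to $kC_P(Q)$. By \eqref{KP}, $\Lambda'_R$ is Morita equivalent over $kR$ to
$k(C_D(R)\rtimes E)\ten_kkR$.

\medskip\noindent{\it Step 1: the local complex determined by $X$.}
Apply Theorem \ref{local}~(ii) to $X\ten_{\OH}-$ and to $(\sigma,f_R)$. The
corresponding block has $|E|>1$ simple modules. Among the $b$-Brauer elements of
order $p$, only the conjugates of the pairs $(\sigma^a,e_R)$ have a nonnilpotent
block. So $(\sigma,f_R)$ corresponds to some $(\sigma^a,e_R)$. By Remark
\ref{supplement} there is a tilting complex $T_R$ over $\Lambda_R$ such that
\begin{equation} \label{imageX}
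\bar X\ten_{kH}\bar Y_{\sigma,f_R}\ \cong\ kG\ten_{kC_G(R)}T_R
\end{equation}
in $\Sing(k(Z\times G))$, with $z$ acting as $\sigma^a$ on $T_R$. Moreover
$\End(T_R)^\op\cong\Lambda'_R$, with $\sigma^a$ corresponding to $\sigma$.
Composing with an automorphism of the tensor factor $kR$, we see that
$\End(T_R)^\op$ is Morita equivalent to $\Lambda'_R$ over $kR$. For $Q\neq R$ set
$T_Q=\Lambda_Q$.

\medskip\noindent{\it Step 2: local two-sided complexes.}
Let $M=kGm$. If $D_1\leq Q\leq P$, then $C_G(Q)=C_H(Q)$, $e_Q=f_Q$, and
$e_QM(\Delta Q)f_Q$ is the regular bimodule. Now let $Q\in\mathcal{Q}$, and set
$$M_Q=e_QM(\Delta Q)f_Q,\qquad\Gamma_Q=\Lambda_Q\ten_{kQ}\Lambda_Q'^{\op}.$$
Then $M_Q$ is a $\Gamma_Q$-module. It is a direct summand of the restriction of
$M$ to $C_G(Q)\times C_H(Q)$, because $\Delta Q$ is central of order $p$ in that
group. Every subgroup of $C_P(Q)$ properly containing $Q$ contains $D_1$. So, by
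Theorem \ref{rouquier}, $M_Q$ induces a stable equivalence of Morita type modulo
$Q$. Consequently the adjunction map $\Lambda_Q\to M_Q\ten_{\Lambda'_Q}M_Q^*$ has
a cone which is perfect over $\Lambda_Q\ten_{kQ}\Lambda_Q^\op$.

By \cite{Ri91a}, applied over $kQ$, there is a two-sided tilting complex $X'$ of
$\Gamma_Q$-modules which, as a left complex, has the same indecomposable summands
as $T_Q$. Apply Lemma \ref{star} to $M_Q^*\ten_{\Lambda_Q}X'$, with $s$ large. After
shifting $X'$ and composing it with a Morita self-equivalence of $\Lambda'_Q$, we
may assume that $X'\cong M_Q$ in $\Sing(\Gamma_Q)$ and that $X'$ has no cohomology
in positive degrees. The second condition ensures that the isomorphism comes from
a morphism $M_Q\to X'$ in $D^b(\Gamma_Q)$. Thus $X'$ is quasi-isomorphic to
$$X_Q=\mathrm{cone}(U_Q\to M_Q)$$
for some bounded complex $U_Q$ of projective $\Gamma_Q$-modules.

\medskip\noindent{\it Step 3: gluing.}
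Following Rouquier \cite{Ro01}, set
$$Y=\mathrm{cone}\Bigl(\bigoplus_{Q\in\mathcal{Q}}
b\,\Ind^{G\times H}_{C_G(Q)\times C_H(Q)}(U_Q)\,c\ \longrightarrow\ M\Bigr),$$
where the maps are adjoint to $U_Q\to M_Q\subseteq M$. This complex is splendid.
Since $\Aut_\CF(Q)=1$, we have $e_QY(\Delta Q)f_Q\cong X_Q$ for $Q\in\mathcal{Q}$.
At subgroups containing $D_1$ the induced terms contribute nothing. So $Y$
satisfies the hypothesis of Theorem \ref{rouquier}. We claim that
\begin{equation} \label{imageY}
Y\ten_{kH}\bar Y_{\sigma^a,f_R}\ \cong\ kG\ten_{kC_G(R)}X_R
\end{equation}
in $\Sing(k(Z\times G))$. The inclusion $X_R\to Yf_R$ gives a chain map from the
right side to the left side. All terms are $p$-permutation modules with vertices
of order at most $p$. At $\langle(z,\sigma^{-a})\rangle$ the map induces the
identity of $X_R$ on Brauer quotients. At the nonconjugate subgroups of order $p$
both Brauer quotients vanish, because $Y$ is splendid and the two fusion systems
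agree. Hence the cone is perfect, as claimed.

\medskip\noindent{\it Step 4: comparison of $X$ and $Y$ at $R$.}
The complex $\Phi=Y^*\ten_{kG}\bar X$ induces a stable self-equivalence of Morita
type of $kHc$. By \eqref{imageX} and \eqref{imageY}, it maps the indecomposable
summands of $\bar Y_{\sigma,f_R}$ bijectively to those of a shift of
$\bar Y_{\sigma^a,f_R}$. These summands are the objects $kH\epsilon$, where
$\epsilon$ runs over the primitive idempotents of $\Lambda'_R$ up to conjugacy.

Let $U$ be a $kHc$-module, with trivial action of $Z$. Then
$\Hom(kH\epsilon,U[n])=\hat H^n(R,\epsilon U)$. The dimension of this space is
independent of $n$, and it is zero if $U$ is projective. By adjunction it follows
that
$$\ell(U)=\sum_\epsilon\dim\hat H^0(R,\epsilon U)$$
satisfies $\ell(\Phi(U))=\ell(U)$.

Set $C=k(P\rtimes E)$. By \eqref{KP} we have $jU=V\ten_\CO N$, where $N$ is the
$C$-module corresponding to $U$. The restriction of $k\ten_\CO V$ to $R$ is the
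sum of a free module and of $r$ copies of $k$ or of $\Omega k$, for some $r\geq1$.
Again by \eqref{KP}, each $\epsilon$ occurs $r$ times in $\Br_R(j)$. Computing
$\dim\hat H^0(R,jU)$ in both ways shows that $\ell(U)$ is the number of
nonprojective Jordan blocks of $\sigma$ on $N$. From now on we regard $\Phi$ as a
stable self-equivalence of $C$. It preserves the number of these Jordan blocks.

\medskip\noindent{\it Step 5: the images of the simple modules.}
The method of this step goes back to Carlson and Rouquier \cite{CR}. The simple
$C$-modules $S_\lambda$ are indexed by the linear characters $\lambda$ of $E$. Let
$N=\Phi(S_\lambda)$. By Step 4, $\sigma$ has exactly one nonprojective Jordan block
on $N$, of size $d$ say. Then $\dim N\equiv d\not\equiv0\pmod p$, so
$N\ten_kN^*=k\oplus N'$. The Tate self-extension groups of $N$ and of $S_\lambda$
have the same dimensions. Hence $\hat H^*(P\rtimes E,N')=0$.

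The variety $V_P$ is the quotient by $P$ of the plane $V_{D_1}\times V_R$. A point
$(x,y)$ has a nontrivial stabiliser in $E$ only if it is $P$-conjugate to
$(0,y)$. Indeed, $E$ scales $x$ by a faithful character with values in
$\Fp^\times$, and $P$ acts trivially or by adding $\Fp$-multiples of $y$ to $x$.
The support of the $H^*(P,k)$-module $H^*(P,N')$ is the variety of $N'$. Its fibre
over a free $E$-orbit is a free $kE$-module. Since $H^*(P,N')^E$ is
finite-dimensional, the variety of $N'$ is contained in the image of $V_R$
(compare \cite{BCRo}). In particular $N'$ is free over $D_1$. So
$d^2\equiv1\pmod p$, that is, $d=1$ or $d=p-1$. Then $N'$ is free over $R$ as well,
and hence projective.

Thus $N$ is endotrivial. The group $P$ has a unique elementary abelian subgroup of
rank $2$, and $p$ is odd. By \cite{CT} and \cite{Da}, every endotrivial
$kP$-module is then stably a Heller translate of $k$. Since $P$ is normal in
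$P\rtimes E$, we get
$$\Phi(S_\lambda)\cong\Omega^{n_\lambda}(S_{\pi(\lambda)})$$
for some integers $n_\lambda$ and some map $\pi$. The Cartan invariants of $C$ are
divisible by $p$, so the $S_\lambda$ form a basis of $\Fp\ten K_0(\Sing(C))$. Hence
$\pi$ is bijective.

We show that the $n_\lambda$ are all equal. Put
$h_{\lambda\mu}(n)=\dim\widehat{\mathrm{Ext}}{}^n_C(S_\lambda,S_\mu)$. This function
is unbounded for $n\geq0$, since $E$ acts freely on a dense open subset of the
surface $V_P$. Choose $\lambda$ with $n_\lambda$ maximal, and set
$d_\mu=n_\lambda-n_\mu\geq0$ and $h_\mu=h_{\pi(\lambda)\pi(\mu)}$. Then
$$\sum_\mu h_\mu(n+d_\mu)=\sum_\mu h_{\lambda\mu}(n)=\dim\hat H^n(P,k)
=\sum_\mu h_\mu(n).$$
Summing over $0\leq n\leq L$ shows that $\sum_\mu\sum_{r=1}^{d_\mu}h_\mu(L+r)$ does
not depend on $L$. This forces $d_\mu=0$ for all $\mu$.

\medskip\noindent{\it Step 6: conclusion.}
By Linckelmann's theorem, a shift of $\Phi$ is stably isomorphic to a bimodule
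inducing a Morita self-equivalence. So $Y$ is isomorphic in
$\Sing(kGb\ten_kkHc^\op)$ to a two-sided tilting complex $X''$. In the derived
category there are thus morphisms $W\to Y$ and $W\to X''$ with perfect cones.
Morphisms to or from a bounded complex of projective bimodules are chain maps. By
taking two cones we therefore obtain a complex $\tilde Y$, quasi-isomorphic to
$X''$, whose terms are those of $Y$ together with projective bimodules. The
complex $\tilde Y$ is splendid and has the same Brauer quotients as $Y$ at
nontrivial subgroups. Theorem \ref{rouquier} applies to it. The complexes of
projective bimodules which appear there are acyclic, hence contractible. So
$\tilde Y$ is a splendid Rickard complex.
\end{proof}

\section{Appendix}

The proof of Theorem \ref{splendid} started from a derived equivalence over
$\CO$, which we now construct. We keep Notation \ref{setting} and set
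$C_0=\CO(D\rtimes E)$.

\begin{Proposition} \label{derived}
The algebras $\OG b$ and $\CO(P\rtimes E)$ are derived equivalent.
\end{Proposition}

Let $A=i\OG i$. By \cite[Theorem 1.8]{Pu00} there is a $P$-stable unitary
subalgebra $A_0$ containing $D$, the hyperfocal subalgebra, such that
$A=\bigoplus_{r\in R}A_0r$. For $\beta\in Z(C_0)^\times$ fixed by $\sigma$, let
$C(\beta)$ be the crossed product of $C_0$ by $R$ generated by a unit $\hat\sigma$
which acts on $C_0$ as $\sigma$ and satisfies $\hat\sigma^p=\beta$. Up to
isomorphism it depends only on $\beta$ modulo norms, and $C(1)=\CO(P\rtimes E)$.

We use the following result of Marcus \cite{Ma}. If $T$ is an $R$-invariant
tilting complex over the identity component of a crossed product, then the induced
complex is tilting, and its endomorphism algebra is a crossed product of that of
$T$ by $R$. The resulting derived equivalence commutes with restriction to the
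identity components. We call such equivalences {\it graded}.

The first half of the next proof follows Puig \cite[6.8]{Pu91} and Hu, Zhang and
Zhou \cite{HZZ}. We include it because we need it over $W(k)$.

\begin{Lemma} \label{crossed}
There is a graded derived equivalence between $A$ and some $C(\beta)$.
\end{Lemma}

\begin{proof}
Let $B=\End_\CO(V^*)\ten_\CO A$, with its induced grading. Choose a primitive
idempotent $n$ of $B_0^P$ with $\Br_P(n)\neq0$. By Green's indecomposability
theorem for crossed products, applied to the $B_0\rtimes P$-module $B_0n$, it is
primitive in $B^P$. It represents the unique local point of $P$ on $B$. Set
$A'=nBn$.

Since $A$ is a summand of $A\ten_{\OP}A$, and $V\ten_\CO V^*$ has a trivial summand,
$B$ is a summand of $B\ten_{\OP}B$. As $B(\Delta P)\neq0$, it is even a summand of
$Bn\ten_{\OP}nB$. Thus $A'$ is graded Morita equivalent to $A$, and the
multiplication map $A'\ten_{\OP}A'\to A'$ splits. Taking identity components shows
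that $A_0'\ten_{\OD}A_0'\to A_0'$ splits. We have $\Br_{D_1}(i)=\Br_{D_1}(j)$, so
\eqref{KP} gives $A'(\Delta D_1)\cong kP$, and hence $A'(\Delta P)\cong kZ(P)$.

Let $\varphi$ generate $E$. The algebra $A$ contains a unit inducing $\varphi$ on
$P$. Since $V$ is stable and the local point is unique, $A'$ contains such a unit
$w$ too. Each homogeneous component of $w$ intertwines $u$ with $\varphi(u)$ for all
$u\in P$, and one of them is a unit because $A'^P$ is local. So we may take $w$
homogeneous. If $P$ is abelian, we multiply by an element of $R$ to get $w\in A_0'$.
Otherwise $Z(P)\leq D$, so the unit $w^{|E|}$ of $A'^P$ lies in $A_0'$, and hence so
does $w$. Dividing $w$ by an $|E|$-th root of $w^{|E|}$ in the local ring
$\CO[w^{|E|}]$, we may assume that $w^{|E|}=1$. We obtain a graded homomorphism
$\CO(P\rtimes E)\to A'$.

The map $C_0\to A_0'$ is a homomorphism of permutation $\CO(D\times D)$-modules. At
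a subgroup of order $p$, both Brauer quotients vanish unless the subgroup is the
graph on $D_1$ of some $\varphi^r$. In that case both equal $w^rkD$. Therefore
$A_0'=C_0\oplus W$, with $W$ a projective $C_0$-bimodule. The kernel of the split
surjection $A_0'\ten_{C_0}A_0'\to A_0'$ is then projective as an $\OD$-bimodule. By
the splitting above it is projective as an $A_0'$-bimodule. So the
$A_0'$-$C_0$-bimodule $M_0=A_0'$ induces a stable equivalence of Morita type, and
$M_0$ is invariant under $\sigma$.

The algebra $A_0'$ is indecomposable, since $A'^P$ is local and $\Br_P(1)\neq0$. By
\cite{Liu} its reduction is symmetric, and by \cite{GR} the reduction is a Brauer
tree algebra with $|E|$ edges. Rickard \cite[Theorem 4.2]{Ri89} gives a tilting
complex over it with endomorphism algebra $k(D\rtimes E)$. The indecomposable
summands of this complex are determined by their terms, because the spaces of
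homomorphisms between consecutive terms are one-dimensional. As $|E|<p$, the group
$R$ fixes all simple modules, so the complex is $R$-invariant. Its unique lift $T$
to $\CO$ is a tilting complex \cite{Ri91b} and is also $R$-invariant.

By Lemma \ref{star}, after shifting $T$ we can identify $\End(T)^\op$ with $C_0$ in
such a way that the associated two-sided complex is stably isomorphic to $M_0$.
Thus $A$ is graded derived equivalent to a crossed product of $C_0$ by $R$. Its
component of degree $\sigma$ is stably isomorphic to the bimodule $C_0\sigma$,
because $M_0$ is invariant. Both bimodules are indecomposable and nonprojective, so
they are isomorphic. Hence this crossed product is some $C(\beta)$.
\end{proof}

\begin{Lemma} \label{span}
For $\beta$ as in Lemma \ref{crossed}, the classes of the $C(\beta)$-modules which
are projective over $C_0$ span $\Fp\ten K_0(C_0)$.
\end{Lemma}

\begin{proof}
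By truncating projective resolutions, we may equally use complexes which are
perfect over the identity component. So the assertion is invariant under graded
derived equivalences, and we prove it for $A$. The group $K_0(A_0)$ has rank $|E|$.
For each idempotent $\epsilon\in A_0^R$, conjugation by $R$ makes $A_0\epsilon$ into
an $A$-module. Modulo $p$, the rank of $\epsilon A_0\epsilon'$ is the dimension of
its Brauer quotient at $R$.

We have $A(\Delta R)=A_0(\Delta R)\ten_kkR$. So $A_0(\Delta R)$ is Morita equivalent
to a block of $kC_G(R)/R$ with nontrivial cyclic defect group $C_D(R)$ and inertial
quotient $E$. The Cartan matrix of that block has rank $|E|-1$ modulo $p$. Hence the
Cartan form has rank at least $|E|-1$ on the span of the classes $[A_0\epsilon]$.
The class $[A_0]$ lies in the radical of this form modulo $p$, since all projective
$A_0$-modules are free over $\OD$. It is nonzero modulo $p$, since
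$\mathrm{rk}(A_0)/|D|=\mathrm{rk}(A)/|P|$ is prime to $p$. So the span has dimension
$|E|$.
\end{proof}

Let $\Gamma=\OD/(\sum_{d\in D}d)$, with augmentation
$\varepsilon:\Gamma\to\CO/|D|\CO$. The centre of $C_0$ consists of the tuples
$(x,(a_\lambda))$ with $x\in\Gamma^E$, $a_\lambda\in\CO$ and
$a_\lambda\equiv\varepsilon(x)$ modulo $|D|$. Here $\lambda$ runs over the linear
characters of $E$. Define $\rho\in(\mathbb{Z}/|D|\mathbb{Z})^\times$ by
$\sigma d\sigma^{-1}=d^\rho$ for $d\in D$. Choose a generator $y$ of the
augmentation ideal of $\OD$ which is an eigenvector for $E$, and set $x_0=y^{|E|}$.
Then $(\OD)^E=\CO[x_0]$. In $\Gamma^E$ the element $\sigma(x_0)/x_0$ is a unit of
norm $1$ for the action of $R$, and its augmentation is $\rho^{|E|}$.

\begin{Lemma} \label{norm}
If $\gamma\in(\Gamma^E)^\times$ has norm $1$, then $\varepsilon(\gamma)$ is a power
of $\rho$.
\end{Lemma}

\begin{proof}
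The ring $\Gamma^E$ embeds in a product of fields $K(\zeta)^E$, with $\zeta\neq1$ a
root of unity of $p$-power order. None of these fields contains a primitive $p$-th
root of unity. This settles the case $\rho=1$.

Suppose that $\rho\neq1$, and let $\zeta$ have order $|D|$. The ring $\Gamma^E$ maps
onto the ring of integers of $K(\zeta)^E$, with $x_0$ mapping to a uniformiser. By
Hilbert's Theorem 90 we can multiply $\gamma$ by a power of $\sigma(x_0)/x_0$, and
by some $\sigma(a)/a$ with $a\in(\Gamma^E)^\times$, so that its image in $K(\zeta)$
becomes $1$. This changes $\varepsilon(\gamma)$ by a power of $\rho$. Now
$\gamma\in1+J$, where $J=(\sum_{d\in D_1}d)\Gamma$. Let $\Gamma'$ be the analogue of
$\Gamma$ for $D/D_1$. The map $\Gamma\to\Gamma'$ sends $J$ isomorphically onto
$p\Gamma'$. As $p$ is odd, the logarithm identifies $1+J$ with $p\Gamma'$. This is a
permutation $\CO R$-module, so $H^1(R,1+J)=0$. Hence $\varepsilon(\gamma)=1$.
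\end{proof}

Given a family $\theta=(\theta_\lambda)$ of powers of $\rho$, choose lifts
$\nu_\lambda\in\CO^\times$ and set
$\beta(\theta)=(1,(\nu_\lambda^p))\in Z(C_0)^\times$. Modulo norms, this is
independent of the lifts and multiplicative in $\theta$.

\begin{Lemma} \label{weights}
The element $\beta$ of Lemma \ref{crossed} equals some $\beta(\theta)$ modulo norms.
\end{Lemma}

\begin{proof}
Write $\beta=(\beta_0,(\beta_\lambda))$. Let $U$ be a $C(\beta)$-module which is
projective over $C_0$. Let $m_\lambda$ be the multiplicity in $U$ of the projective
indecomposable module indexed by $\lambda$, and put $m_0=\sum_\lambda m_\lambda$.
Then $U$ has an $\OD$-basis of $m_0$ eigenvectors for $E$, and $\hat\sigma$ acts
semilinearly and commutes with $E$. Let $d_0\in(\Gamma^E)^\times$ be the determinant
of the matrix of $\hat\sigma$ on $\Gamma\ten_{\OD}U$. Let $d_\lambda\in\CO^\times$ be
its determinant on the $\lambda$-eigenspace of $\CO\ten_{\OD}U$. Writing $N$ for the
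norm, we have
$$N(d_0)=\beta_0^{m_0},\qquad d_\lambda^p=\beta_\lambda^{m_\lambda},\qquad
\varepsilon(d_0)\equiv\prod_\lambda d_\lambda\pmod{|D|}.$$
By Lemma \ref{span}, any one of $m_0$ and the $m_\lambda$ can be made prime to $p$.
Hence $\beta_0=N(x)$ and $\beta_\lambda=a_\lambda^p$ for some $x\in(\Gamma^E)^\times$
and $a_\lambda\in\CO^\times$. Set
$\theta_\lambda=a_\lambda/\varepsilon(x)\in(\CO/|D|\CO)^\times$, so that
$\theta_\lambda^p=1$.

For every $U$ we have $d_\lambda=a_\lambda^{m_\lambda}$, because $\CO$ contains no
primitive $p$-th root of unity. Also $d_0x^{-m_0}$ has norm $1$. By Lemma
\ref{norm}, the element
$\prod_\lambda\theta_\lambda^{m_\lambda}=\varepsilon(d_0x^{-m_0})$ is a power of
$\rho$. By Lemma \ref{span}, each $\theta_\lambda$ is then a power of $\rho$.
Finally, $\beta/\beta(\theta)$ is the norm of the central unit
$(x,(a_\lambda/\nu_\lambda))$.
\end{proof}

\begin{Lemma} \label{twist}
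Fix $\lambda$, and define $\theta$ by $\theta_\lambda=1$ and $\theta_\mu=\rho^{|E|}$
for $\mu\neq\lambda$. Then $C(\beta)$ and $C(\beta\beta(\theta))$ are derived
equivalent for every $\beta$.
\end{Lemma}

\begin{proof}
Let $\epsilon$ be the idempotent of $\CO E$ belonging to $\lambda$, so that
$\epsilon C_0\epsilon\cong\CO[x_0]$. Consider the complex
$$L\ =\ \bigl(C_0\epsilon\ten_\CO\epsilon C_0
\xrightarrow{\,x_0\ten1-1\ten x_0\,}C_0\epsilon\ten_\CO\epsilon C_0
\xrightarrow{\ \mathrm{mult}\ }C_0\bigr)$$
in homological degrees $2$, $1$, $0$. Its reduction is one of Grant's periodic twists
\cite[Theorem A]{Gr}, so $L$ is a two-sided tilting complex.

Over an algebraic closure of $K$, the module $C_0\epsilon$ is multiplicity free. Its
constituents are $\lambda$ and the nonlinear characters, and $x_0$ acts on them by
distinct scalars. It follows that $H_0(K\ten L)$ is the sum of the components of
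$K\ten C_0$ belonging to the $\mu\neq\lambda$, and that $H_1(K\ten L)=0$. The space
$H_2(K\ten L)$ consists of the remaining components. In particular, the left and
right actions of $Z(C_0)$ on the homology of $K\ten L$ agree.

Write $\sigma(x_0)=g(x_0)$ with a polynomial $g$ satisfying $g(0)=0$. Then
$\nu=g'(0)$ lifts $\rho^{|E|}$. Let $q(s,s')=(g(s)-g(s'))/(s-s')$. The natural action
of $\sigma$ on the terms of $L$, multiplied in degree $2$ by the unit
$q(x_0\ten1,1\ten x_0)$, is a $\sigma$-semilinear automorphism of the complex $L$. On
$H_2$ this extra factor is $g'(x_0)$. Let $\kappa$ be the product of this automorphism
with the central unit $g'(x_0)^{-1}$. Then $\kappa$ acts as $\sigma$ on
$H_2(K\ten L)$ and as $\nu^{-1}\sigma$ on $H_0(K\ten L)$. So $\kappa^p$ acts on the
homology of $K\ten L$ as $\beta(\theta)^{-1}$.

The algebra $\End(C(\beta)\ten_{C_0}L)^\op$ is a crossed product of $C_0$ by $R$. It is
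generated over $C_0$ by the inverse of the automorphism
$a\ten l\mapsto a\hat\sigma^{-1}\ten\kappa(l)$. This inverse acts on $C_0$ as $\sigma$.
Its $p$-th power lies in $C_0$ and acts on homology over $K$ as $\beta\beta(\theta)$.
That action of $C_0$ is faithful, so the endomorphism algebra is
$C(\beta\beta(\theta))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{derived}]
By Lemmas \ref{crossed} and \ref{weights}, $\OG b$ is derived equivalent to some
$C(\beta(\theta))$. The exponent vectors of the families in Lemma \ref{twist} are
$|E|$ times the rows of the $|E|\times|E|$ matrix with zeros on the diagonal and ones
elsewhere. This matrix has determinant $\pm(|E|-1)$, and $1<|E|<p$. So these families
generate the finite group of all $\theta$. Repeated application of Lemma \ref{twist}
now gives a derived equivalence with $C(1)=\CO(P\rtimes E)$.
\end{proof}

\begin{thebibliography}{99}

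\bibitem{ALR} J. L. Alperin, M. Linckelmann, R. Rouquier, {\it Source algebras and
source modules}, J. Algebra {\bf 239} (2001).

\bibitem{BCRi} D. J. Benson, J. F. Carlson, J. Rickard, {\it Thick subcategories of the
stable module category}, Fund. Math. {\bf 153} (1997).

\bibitem{BCRo} D. J. Benson, J. F. Carlson, G. R. Robinson, {\it On the vanishing of
group cohomology}, J. Algebra {\bf 131} (1990).

\bibitem{Ca} J. F. Carlson, {\it The variety of an indecomposable module is connected},
Invent. Math. {\bf 77} (1984).

\bibitem{CR} J. F. Carlson, R. Rouquier, {\it Self-equivalences of stable module
categories}, Math. Z. {\bf 233} (2000).

\bibitem{CT} J. F. Carlson, J. Th\'evenaz, {\it The classification of torsion
endo-trivial modules}, Ann. of Math. {\bf 162} (2005).

\bibitem{Da} E. C. Dade, {\it Endo-permutation modules over $p$-groups II}, Ann. of Math.
{\bf 108} (1978).

\bibitem{GR} P. Gabriel, C. Riedtmann, {\it Group representations without groups},
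Comment. Math. Helv. {\bf 54} (1979).

\bibitem{Gr} J. Grant, {\it Derived autoequivalences from periodic algebras}, Proc.
London Math. Soc. {\bf 106} (2013); arXiv:1106.2733.

\bibitem{HKK} M. Holloway, S. Koshitani, N. Kunugi, {\it Blocks with nonabelian defect
groups which have cyclic subgroups of index $p$}, Arch. Math. {\bf 94} (2010).

\bibitem{HW} H. Horimoto, A. Watanabe, {\it On a perfect isometry between principal
$p$-blocks of finite groups with cyclic $p$-hyperfocal subgroups}, arXiv:1611.02486.

\bibitem{HZZ} X. Hu, K. Zhang, Y. Zhou, {\it Hyperfocal subalgebras of hyperfocal abelian
Frobenius blocks}, arXiv:2602.20613.

\bibitem{KP} B. K\"ulshammer, L. Puig, {\it Extensions of nilpotent blocks}, Invent.
Math. {\bf 102} (1990).

\bibitem{Li96} M. Linckelmann, {\it Stable equivalences of Morita type for
self-injective algebras and $p$-groups}, Math. Z. {\bf 223} (1996).

\bibitem{Li09} M. Linckelmann, {\it Trivial source bimodule rings for blocks and
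$p$-permutation equivalences}, Trans. Amer. Math. Soc. {\bf 361} (2009).

\bibitem{Li15} M. Linckelmann, {\it On stable equivalences with endopermutation source},
J. Algebra {\bf 434} (2015).

\bibitem{LiBook} M. Linckelmann, {\it The Block Theory of Finite Group Algebras I, II},
Cambridge University Press, 2018.

\bibitem{Liu} Y. Liu, {\it Summands of stable equivalences of Morita type}, Comm. Algebra
{\bf 36} (2008).

\bibitem{Lu} J. Lurie, {\it Higher Algebra}, 2017.

\bibitem{Ma} A. Marcus, {\it Tilting complexes for group graded algebras}, J. Group
Theory {\bf 6} (2003).

\bibitem{NS} T. Nikolaus, P. Scholze, {\it On topological cyclic homology}, Acta Math.
{\bf 221} (2018).

\bibitem{Pu88} L. Puig, {\it Nilpotent blocks and their source algebras}, Invent. Math.
{\bf 93} (1988).

\bibitem{Pu91} L. Puig, {\it Une correspondance de modules entre les blocs \`a groupes de
d\'efaut ab\'eliens}, Geom. Dedicata {\bf 37} (1991).

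\bibitem{Pu99} L. Puig, {\it On the Local Structure of Morita and Rickard Equivalences
between Brauer Blocks}, Progress in Math. {\bf 178}, Birkh\"auser, 1999.

\bibitem{Pu00} L. Puig, {\it The hyperfocal subalgebra of a block}, Invent. Math.
{\bf 141} (2000).

\bibitem{Ri89} J. Rickard, {\it Derived categories and stable equivalence}, J. Pure Appl.
Algebra {\bf 61} (1989).

\bibitem{Ri91a} J. Rickard, {\it Derived equivalences as derived functors}, J. London
Math. Soc. {\bf 43} (1991).

\bibitem{Ri91b} J. Rickard, {\it Lifting theorems for tilting complexes}, J. Algebra
{\bf 142} (1991).

\bibitem{Ri96} J. Rickard, {\it Splendid equivalences: derived categories and permutation
modules}, Proc. London Math. Soc. {\bf 72} (1996).

\bibitem{Ro01} R. Rouquier, {\it Block theory via stable and Rickard equivalences}, in:
Modular Representation Theory of Finite Groups, de Gruyter, 2001.

\bibitem{Ro11} R. Rouquier, {\it Automorphismes, graduations et cat\'egories
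triangul\'ees}, J. Inst. Math. Jussieu {\bf 10} (2011).

\bibitem{St} R. Stancu, {\it Control of fusion in fusion systems}, J. Algebra Appl.
{\bf 5} (2006).

\bibitem{Wa} A. Watanabe, {\it The number of irreducible Brauer characters in a $p$-block
of a finite group with cyclic hyperfocal subgroup}, J. Algebra {\bf 416} (2014).

\end{thebibliography}

\end{document}
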